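\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{An upper bound for the number of cluster primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
An odd prime $p$ is a cluster prime if every even number from $2$ to
$p-3$ is a difference of two primes not exceeding $p$. Blecksmith,
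Erd\H{o}s and Selfridge conjectured that there are
$O(X\exp(-\alpha(\log\log X)^2))$ cluster primes up to $X$ for some
$\alpha>0$, and Elsholtz proved this in 2003. We show that this is not
the true order of magnitude for any $\alpha$: for large $X$ the number
is at most $X\exp(-\frac1{11}(\log\log X)^2\log\log\log X)$. The main
step finds $\gg\log H\log\log H$ primes within distance $H$ below
every cluster prime $p\ge2H$. As a consequence, if there are
infinitely many cluster primes, then infinitely many intervals of
length $\exp(O(m/\log m))$ contain $m$ primes. Whether there are
infinitely many remains open.
\end{abstract}
\maketitle

\section{Introduction}

An odd prime $p$ is called a \emph{cluster prime} if every even
integer in $[2,p-3]$ can be written as $q-q'$ with primes $q,q'\le p$.
Put
\[
 \pi_c(X)=\#\{p\le X:\ p\text{ is a cluster prime}\}.
\]
We write $\log_2X=\log\log X$ and $\log_3X=\log\log\log X$.

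Erd\H{o}s asked whether there are infinitely many cluster primes; see
Guy~\cite[\S C1]{Guy} and \cite[Problem~17]{Bloom}. The least odd
prime which is not a cluster prime is $97$, for which the difference
$88$ is missing. Blecksmith, Erd\H{o}s and Selfridge~\cite{BES} showed
that cluster primes are rare among the primes:
$\pi_c(X)\ll_AX/(\log X)^A$ for every $A$. They conjectured that
\begin{equation}\label{eq:old}
 \pi_c(X)\ll X\exp\bigl(-\alpha(\log_2X)^2\bigr)
\end{equation}
for some $\alpha>0$. Elsholtz~\cite{Elsholtz} proved the conjecture,
and to our knowledge his bound has remained the best one.

We prove that \eqref{eq:old} holds for \emph{every} $\alpha$, and that
$\alpha$ may even grow with $X$. Let
\[
 C_2=\prod_{q>2}\left(1-\frac1{(q-1)^2}\right)=0.6601\ldots
\]
be the twin prime constant.

\begin{theorem}\label{thm:main}
Let $0<c<1/(16C_2)$ be fixed. Then, for all sufficiently large $X$,
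\begin{equation}\label{eq:main}
 \pi_c(X)\le X\exp\bigl(-c(\log_2X)^2\log_3X\bigr).
\end{equation}
In particular, one may take $c=1/11$.
\end{theorem}

The arguments of \cite{BES} and \cite{Elsholtz} rest on the fact that
a cluster prime $p$ has $\gg\log H$ primes in $(p-H,p]$. This follows
by comparing the number of differences required with the number
available. We gain an unbounded factor over that count.

\begin{theorem}\label{thm:local}
Let $0<\kappa<1/(8C_2)$. There is $H_0=H_0(\kappa)$ such that, for
every cluster prime $p$ and every real $H$ with $H_0\le H\le p/2$,
\[
 \pi(p)-\pi(p-H)\ge\kappa\log H\log_2H.
\]
\end{theorem}

\begin{corollary}\label{cor:gaps}
Suppose that there are infinitely many cluster primes, and let $p_n$
be the $n$th prime. Then, for all sufficiently large $m$,
\[
 \liminf_{n\to\infty}\,(p_{n+m}-p_n)\le\exp\left(\frac{6m}{\log m}\right).
\]
\end{corollary}

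We do not answer the question of Erd\H{o}s, and we do not claim that
\eqref{eq:main} is sharp. The corollary indicates how strong a
positive answer would be. Maynard's bound~\cite{Maynard} for the same
lower limit is $O(m^3e^{4m})$, and his method still gives a bound
exponential in $m$ under the Elliott--Halberstam conjecture.

Theorem~\ref{thm:local} needs a translate in which many prescribed
integers are all composite. We find it by the method of
OpenAI~\cite[Proposition~1.2 and \S4]{LG}, which weights the translates
by the square of a truncated product of divisor sums.
Radomskii~\cite[Lemma~3.1]{R1} extended that method to large shifts by
discarding the primes which divide their differences. We use this
device, together with his averaging over residue classes to small
moduli. The closely related subject of additive complements to the
primes is treated in~\cite{R2}. Lemma~\ref{lem:forms} below is a version
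of Radomskii's lemma with an explicit constant; his version would give
our results with unspecified constants. We prove it in full, with
different coefficients and by comparison with independent random
variables. The passage from Theorem~\ref{thm:local} to
Theorem~\ref{thm:main} is a sieve argument as in \cite{BES,Elsholtz},
except that we use many values of $H$ at once.

\section{Notation}

The letters $p$ and $q$ denote primes, $\pi(X)$ is the number of primes
up to $X$, and $\gamma$ is Euler's constant. The cardinality of a finite
set $S$ is $|S|$. We write $\Prob$ for probability, $\E$ for expectation,
and $\ind_{\cE}$ for the indicator of an event $\cE$. For a real
polynomial $W$ in several variables, $\|W\|$ is the sum of the absolute
values of its coefficients. Thus $\|W_1W_2\|\le\|W_1\|\,\|W_2\|$.

Constants implied by $O$ and $\ll$ are absolute unless a subscript is
shown. A term $o(1)$ tends to zero as the main parameter ($x$, $H$ or
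$X$) tends to infinity. It may depend on the fixed numbers $\varepsilon$
and $\kappa$, but is uniform in all other data. We use Mertens' estimates
in the form
\begin{gather*}
 \sum_{p\le w}\frac{\log p}p=\log w+O(1),\qquad
 \sum_{v<p\le w}\frac1p=\log\frac{\log w}{\log v}
      +O\left(\frac1{\log v}\right),\\
 \prod_{p\le w}\left(1-\frac1p\right)\sim\frac{e^{-\gamma}}{\log w}.
\end{gather*}

\section{A lemma on linear forms}

\begin{lemma}\label{lem:forms}
Fix $0<\varepsilon<1$. Let $x$ be sufficiently large in terms of
$\varepsilon$, and put
\[
 z=x^2\log x,\qquad y=\exp\left(\frac{x}{(\log x)^4}\right).
\]
Let $Q$ be a positive integer with no prime factor greater than $z$,
and let $b_1,\ldots,b_k$ be distinct integers such that
\[
 |b_i-b_j|\le e^{2x},\qquad k\le(1-\varepsilon)\frac{e^{-\gamma}}4\,x.
\]
Then every interval $(N,N+e^x]$ contains an integer $t$ for which each
of the numbers $Qt+b_1,\ldots,Qt+b_k$ is a multiple of some prime in
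$(z,y]$.
\end{lemma}

\begin{remark}
A number $Qt+b_i$ may be equal to the prime which divides it. In the
application we avoid this by using many different intervals.
\end{remark}

\begin{proof}
We may suppose that $k\ge1$. Set
\begin{equation}\label{eq:parameters}
 \begin{gathered}
 s_0=\frac{(\log x)^5}x,\qquad s_1=\frac1{(\log x)^3},\qquad
 \Lambda=\log\frac{s_1}{s_0}=(1+o(1))\log x,\\
 \beta=\frac{(\log x)^3}x,\qquad
 D=\exp\left(\Bigl(\frac12-\frac\varepsilon4\Bigr)x\right).
 \end{gathered}
\end{equation}

\medskip\noindent\textit{Passing to independent variables.}
Let $\cP_i$ be the set of primes in $(z,y]$ which divide none of the
differences $b_i-b_j$, $j\ne i$. Put
\[
 \cI=\{(i,p):1\le i\le k,\ p\in\cP_i\},\qquad
 \nu_p=|\{i:p\in\cP_i\}|.
\]
For $t\in\Z$, define $\xi(t)\in\{0,1\}^{\cI}$ by
$\xi_{i,p}(t)=\ind_{p\mid Qt+b_i}$. For a fixed $p$, the $\nu_p$
conditions $\xi_{i,p}(t)=1$ define $\nu_p$ distinct residue classes
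modulo $p$. Suppose that $t$ is uniformly distributed modulo
$\prod_{z<p\le y}p$. Then the groups of coordinates belonging to
different primes are independent. In the group belonging to $p$, the
zero vector has probability $1-\nu_p/p$, and each vector with exactly one
coordinate equal to $1$ has probability $1/p$.

From now on, $\Prob$ and $\E$ refer to mutually independent variables
$\xi_{i,p}\in\{0,1\}$, $(i,p)\in\cI$, with
\[
 \Prob(\xi_{i,p}=1)=\theta_p,\qquad \theta_p=\frac1{p-\nu_p+1}.
\]
Let $\cC$ be the event that, for every $p$, at most one of the
$\xi_{i,p}$ equals $1$. Since
\[
 \frac{\theta_p}{1-\theta_p}=\frac1{p-\nu_p}=\frac{1/p}{1-\nu_p/p},
\]
the law of $(\xi_{i,p})$ conditional on $\cC$ is exactly the law of
$\xi(t)$ just described.

A monomial evaluated at $\xi(t)$ either vanishes for all $t$ or is the
indicator of one residue class. Its sum over $(N,N+e^x]$ therefore
differs by at most $1$ from $e^x$ times its mean value. Hence every
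polynomial $W$ in the variables $\xi_{i,p}$ satisfies
\begin{equation}\label{eq:transfer}
 \biggl|\sum_{N<t\le N+e^x}W(\xi(t))-e^x\,\E(W\mid\cC)\biggr|\le\|W\|.
\end{equation}

\medskip\noindent\textit{Sums over the retained primes.}
Fix $i$. The primes of $(z,y]$ outside $\cP_i$ divide
$\prod_{j\ne i}|b_i-b_j|$, a positive integer not exceeding $e^{2kx}$.
They contribute at most $2kx/z=o(1)$ to $\sum(\log p)/p$. Also
$\theta_p=1/p+O(k/p^2)$. By Mertens' estimate,
\[
 \sum_{p\in\cP_i,\ p\le w}\theta_p\log p=\log\frac wz+O(1)
 \qquad(z\le w\le y).
\]
For a positive, smooth, decreasing function $\phi$, partial summation
now gives
\begin{equation}\label{eq:partial}
 \sum_{p\in\cP_i}\theta_p(\log p)\phi(\log p)
 =\int_{\log z}^{\log y}\phi(v)\,dv+O(\phi(\log z)).
\end{equation}
Let $s_0\le\sigma\le2s_1$. The choices $\phi(v)=1/v$ and
$\phi(v)=e^{-\sigma v}$ yield
\begin{equation}\label{eq:sums}
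 \sum_{p\in\cP_i}\theta_p\le\log x,\qquad
 \sum_{p\in\cP_i}\frac{\theta_p\log p}{p^\sigma}\le\frac1\sigma+O(1).
\end{equation}
Next take $\phi(v)=e^{-\sigma v}/v$. We have $\sigma\log z=o(1)$ and
$\sigma\log y\ge\log x$, while
$\int_a^\infty e^{-v}\,dv/v=-\log a-\gamma+O(a)$ for $0<a\le1$.
Therefore \eqref{eq:partial} gives, uniformly in $\sigma$,
\begin{equation}\label{eq:euler}
 \sum_{p\in\cP_i}\frac{\theta_p}{p^\sigma}
 =-\log(\sigma\log z)-\gamma+o(1).
\end{equation}

\medskip\noindent\textit{Orthogonal expansions.}
For $S\subseteq\cI$, put
\[
 \psi_S=\prod_{(i,p)\in S}(\xi_{i,p}-\theta_p),\qquad
 M(S)=\prod_{(i,p)\in S}(x^2p).
\]
The functions $\psi_S$ form an orthogonal basis with respect to $\E$, so
each real function $G$ on $\{0,1\}^{\cI}$ has a unique expansion
$G=\sum_Sc_G(S)\psi_S$. The coefficient $c_G(S)$ is obtained by taking
the difference between the values at $1$ and at $0$ in each variable of
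$S$, and averaging over the other variables. In particular,
\begin{equation}\label{eq:coefficient}
 |c_G(S)|\le2^{|S|}\max|G|.
\end{equation}
For $\lambda\ge0$, define the bilinear form
\[
 \langle G,G'\rangle_\lambda
 =\sum_{S\subseteq\cI}M(S)^\lambda c_G(S)c_{G'}(S)\,\E\psi_S^2.
\]
Then $\langle G,G'\rangle_0=\E(GG')$. If $G_1,G_1'$ depend on one set of
variables and $G_2,G_2'$ on a disjoint set, then
\begin{equation}\label{eq:product}
 \langle G_1G_2,G_1'G_2'\rangle_\lambda
 =\langle G_1,G_1'\rangle_\lambda\,\langle G_2,G_2'\rangle_\lambda.
\end{equation}

\medskip\noindent\textit{The factor attached to one form.}
Define
\[
 V_{i,s}=\prod_{p\in\cP_i}\left(1-\frac{\xi_{i,p}}{p^s}\right),\qquad
 V_i=\frac1\Lambda\int_{s_0}^{s_1}V_{i,s}\,\frac{ds}s,\qquad
 f_i=1-V_i.
\]
Then $0\le f_i\le1$, and $f_i$ vanishes on the event
\[
 \cE_i=\{\xi_{i,p}=0\text{ for all }p\in\cP_i\}.
\]
Put $A_i=\E f_i^2$. We claim that
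\begin{equation}\label{eq:one-form}
 A_i=1+o(1),\qquad
 \langle f_i,f_i\rangle_\beta\le A_i\exp\bigl((2e^\gamma+o(1))\beta\bigr).
\end{equation}

Let $s,s'\in[s_0,s_1]$ and $\sigma=s+s'$, and write
$K_\lambda=\langle V_{i,s},V_{i,s'}\rangle_\lambda$. The factor of
$V_{i,s}$ at $p$ equals $(1-\theta_pp^{-s})-p^{-s}(\xi_{i,p}-\theta_p)$.
Thus \eqref{eq:product} gives
\[
 K_\lambda=\prod_{p\in\cP_i}\Bigl((1-\theta_pp^{-s})(1-\theta_pp^{-s'})
       +(x^2p)^\lambda\theta_p(1-\theta_p)p^{-\sigma}\Bigr).
\]
For $\lambda=0$, the factor at $p$ is
\begin{equation}\label{eq:local}
 1-\theta_p(p^{-s}+p^{-s'}-p^{-\sigma})\ge1-\theta_p.
\end{equation}
Using $1-v\le e^{-v}$ and applying \eqref{eq:euler} at $s$, $s'$ and
$\sigma$, we obtain
\begin{equation}\label{eq:K0}
 0<K_0\le(e^\gamma+o(1))\,\frac{ss'}{s+s'}\log z.
\end{equation}
It follows that
\[
 \E V_i^2\ll\frac{\log z}{\Lambda^2}
   \int_0^{s_1}\!\!\int_0^{s_1}\frac{ds\,ds'}{s+s'}
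 \ll\frac{s_1\log z}{\Lambda^2}=o(1).
\]
This proves the first assertion in \eqref{eq:one-form}.

For the second, the inequality in \eqref{eq:local} shows that
\[
 1\le\frac{K_\beta}{K_0}
 \le\prod_{p\in\cP_i}\Bigl(1+\bigl((x^2p)^\beta-1\bigr)\theta_pp^{-\sigma}\Bigr).
\]
Since $\beta\log(x^2y)=o(1)$, we have
$(x^2p)^\beta-1=(1+o(1))\beta(\log p+2\log x)$. By \eqref{eq:sums},
\[
 \log\frac{K_\beta}{K_0}
 \le(1+o(1))\beta\left(\frac1\sigma+O\bigl((\log x)^2\bigr)\right)
 =(1+o(1))\frac\beta\sigma,
\]
because $1/\sigma\ge\frac12(\log x)^3$. Moreover,
$\beta/\sigma\le\beta/s_0=o(1)$. Hence
$K_\beta-K_0\le(1+o(1))\beta K_0/\sigma$. Inserting \eqref{eq:K0} and
integrating, we find
\[
 \begin{aligned}
 \langle V_i,V_i\rangle_\beta-\langle V_i,V_i\rangle_0
 &\le(e^\gamma+o(1))\frac{\beta\log z}{\Lambda^2}
     \int_{s_0}^{s_1}\!\!\int_0^\infty\frac{ds'}{(s+s')^2}\,ds\\
 &=(e^\gamma+o(1))\frac{\beta\log z}{\Lambda}
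  =(2e^\gamma+o(1))\beta.
 \end{aligned}
\]
The set $S=\varnothing$ does not contribute to the left side, and
$c_{f_i}(S)=-c_{V_i}(S)$ for all other $S$. So the left side equals
$\langle f_i,f_i\rangle_\beta-A_i$. As $A_i=1+o(1)$, this proves
\eqref{eq:one-form}.

\medskip\noindent\textit{Truncating the product.}
Put
\[
 F=\prod_{i=1}^kf_i,\qquad A=\E F^2=\prod_{i=1}^kA_i,\qquad
 R=\sum_{M(S)\le D}c_F(S)\psi_S.
\]
Since $k\le x$, we have $A=e^{o(x)}$. The hypothesis on $k$ says that
$2e^\gamma k\le(\frac12-\frac\varepsilon2)x$. Orthogonality,
\eqref{eq:product} and \eqref{eq:one-form} therefore give
\begin{equation}\label{eq:tail}
 \begin{aligned}
 \E(F-R)^2&\le D^{-\beta}\langle F,F\rangle_\beta
 \le A\exp\bigl(\beta((2e^\gamma+o(1))k-\log D)\bigr)\\
 &\le A\exp\left(-\frac\varepsilon5(\log x)^3\right).
 \end{aligned}
\end{equation}
We also need the size of $R$ as a polynomial. By \eqref{eq:coefficient}
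and $\|\psi_S\|\le2^{|S|}$,
\begin{equation}\label{eq:norm}
 \|R\|\le\sum_{M(S)\le D}4^{|S|}
 \le D\sum_{S\subseteq\cI}\frac{4^{|S|}}{M(S)}
 \le D\exp\biggl(\frac{4k}{x^2}\sum_{z<p\le y}\frac1p\biggr)\le2D.
\end{equation}

\medskip\noindent\textit{The mass on the event $\cC$.}
If $\cC$ fails, then $\xi_{i,p}=\xi_{j,p}=1$ for some $p$ and some $i<j$.
For each such choice, bound $f_i$ and $f_j$ by $1$ and use the
independence of the other factors. This gives
\[
 \E\bigl(F^2(1-\ind_{\cC})\bigr)
 \le\sum_{z<p\le y}\ \sum_{i<j}\theta_p^2\,\frac A{A_iA_j}
 \ll\frac{k^2}zA=o(A).
\]
Combining this with \eqref{eq:tail} and the triangle inequality in
$L^2$, we get
\begin{equation}\label{eq:mass}
 \E(R^2\ind_{\cC})=(1+o(1))A.
\end{equation}

\medskip\noindent\textit{Forms with no prime factor in $\cP_i$.}
Let $R_i$ be the polynomial obtained from $R$ by setting $\xi_{i,p}=0$
for all $p\in\cP_i$. Then $\|R_i\|\le\|R\|$, and $R_i$ is independent of
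$\cE_i$. On $\cE_i$ we have $R_i=R$ and $F=0$. Consequently,
\[
 \Prob(\cE_i)\,\E R_i^2=\E(R^2\ind_{\cE_i})\le\E(F-R)^2.
\]
By \eqref{eq:sums},
$\Prob(\cE_i)=\prod_{p\in\cP_i}(1-\theta_p)\ge x^{-2}$. Hence
\eqref{eq:tail} implies
\begin{equation}\label{eq:bad}
 \sum_{i=1}^k\E R_i^2
 \le x^3A\exp\left(-\frac\varepsilon5(\log x)^3\right)=o(A).
\end{equation}

\medskip\noindent\textit{Choosing $t$.}
Let $W=R^2-\sum_{i=1}^kR_i^2$. By \eqref{eq:mass} and \eqref{eq:bad}, we
have $\E(W\ind_{\cC})\ge A/2$ for large $x$, and so
$\E(W\mid\cC)\ge A/2$. By \eqref{eq:norm}, $\|W\|\le4(k+1)D^2$. Now
\eqref{eq:transfer} and $A=e^{o(x)}$ give
\[
 \sum_{N<t\le N+e^x}W(\xi(t))
 \ge\frac12Ae^x-4(k+1)e^{(1-\varepsilon/2)x}>0.
\]
Choose $t$ in this interval with $W(\xi(t))>0$. If no prime of $\cP_i$
divided $Qt+b_i$, we would have $R_i(\xi(t))=R(\xi(t))$, and thus
$W(\xi(t))\le0$. So each $Qt+b_i$ is a multiple of a prime in
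$\cP_i\subseteq(z,y]$.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Write $\kappa=(1-\varepsilon)/(8C_2)$, where $0<\varepsilon<1$. Let $H$ be
large, let $p\ge2H$ be a cluster prime, and put
\[
 \cA=\{h\in\Z:\ 0\le h<H,\ p-h\text{ is prime}\}.
\]
Thus $|\cA|=\pi(p)-\pi(p-H)$. Assume, for a contradiction, that
\begin{equation}\label{eq:assume}
 |\cA|<\kappa\log H\log_2H.
\end{equation}
Set
\[
 x=\left(1-\frac\varepsilon2\right)\log H,\qquad w=\frac x{\log x},
 \qquad Q=\prod_{q\le w}q,
\]
and let $z$ and $y$ be as in Lemma~\ref{lem:forms}. Then $w<z<y=H^{o(1)}$,
and $Q=H^{o(1)}$ by Chebyshev's estimate.

\medskip\noindent\textit{Sieving by the small primes.}
For $h\in\cA$, the prime $p-h$ exceeds $H>w$. Hence $h$ is even, and
$h\not\equiv p\pmod q$ for every $q\le w$. Choose $b\in[1,Q]$ uniformly
among the odd integers satisfying $b\not\equiv p\pmod q$ for all odd
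$q\le w$. For each $h\in\cA$, the probability that $b-h$ is coprime to
$Q$ is
\[
 \prod_{2<q\le w}\frac{q-2}{q-1}
 =\prod_{2<q\le w}\left(1-\frac1{(q-1)^2}\right)\left(1-\frac1q\right)
 =\frac{2C_2e^{-\gamma}+o(1)}{\log_2H}.
\]
Let $h_1,\ldots,h_k$ be the elements $h\in\cA$ with $b-h$ coprime to $Q$,
and fix $b$ so that $k$ is at most its mean. By \eqref{eq:assume},
\[
 k\le(1-\varepsilon+o(1))\frac{e^{-\gamma}}4\log H
  \le\left(1-\frac\varepsilon3\right)\frac{e^{-\gamma}}4\,x.
\]

\medskip\noindent\textit{Producing many translates.}
The integers $b_i=b-h_i$ are distinct, and their differences are less
than $H\le e^{2x}$ in absolute value. Put $J=\lfloor H^{\varepsilon/4}\rfloor$.
Apply Lemma~\ref{lem:forms}, with $\varepsilon/3$ in place of
$\varepsilon$, to each of the intervals $(je^x,(j+1)e^x]$, $0\le j<J$. We
obtain $J$ distinct odd integers $n=b+Qt$ with
\[
 3\le n\le2QJe^x\le H^{1-\varepsilon/4+o(1)}<H.
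\]
For each of these $n$ and every $h\in\cA$, the number $n-h$ is a multiple
of a prime not exceeding $y$. This follows from the lemma if $h$ is one of
the $h_i$. Otherwise $n-h$ has a prime factor in common with $Q$.

\medskip\noindent\textit{Using the cluster property.}
Take one of these $n$. The even number $p-n$ lies in $[2,p-3]$, so
$p-n=q-q'$ with primes $q,q'\le p$. Put $h=p-q=n-q'$. Then $0\le h<H$ and
$p-h$ is prime, so $h\in\cA$. The prime $q'=n-h$ is thus a multiple of a
prime not exceeding $y$, which means that $q'\le y$.

Each of the $J$ integers $n$ is therefore the sum of an element of $\cA$
and a positive integer not exceeding $y$. By \eqref{eq:assume}, this
gives $J\le|\cA|y=H^{o(1)}$, which is false for large $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\kappa$ and $\kappa'$ with $2c<\kappa<\kappa'<1/(8C_2)$. For large
$X$, put
\[
 L=\log_2X,\qquad\ell=\log_3X,\qquad r=\lfloor\kappa L\ell\rfloor,
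 \qquad H=(\log X)^2,\qquad v=X^{1/(8r)}.
\]

\medskip\noindent\textit{The possible patterns.}
For a cluster prime $p\in(\sqrt X,X]$, let $p-h_1>\cdots>p-h_r$ be the $r$
largest primes not exceeding $p$. Define
\[
 u_j=\frac L\ell+\frac j{\kappa\ell}\qquad(1\le j\le r).
\]
Then $L/\ell\le u_j\le2L$. Hence $\log u_j=(1+o(1))\ell$ and
$H_0(\kappa')\le e^{u_j}\le H\le p/2$. Theorem~\ref{thm:local} gives
\[
 \pi(p)-\pi(p-e^{u_j})\ge\kappa'u_j\log u_j\ge\kappa u_j\ell\ge j.
\]
Thus $0\le h_j<e^{u_j}\le H$. Since $r/(\kappa\ell)\le L$, the number of
tuples $(h_1,\ldots,h_r)$ which can occur is at most
\begin{equation}\label{eq:patterns}
 \prod_{j=1}^r2e^{u_j}
 =\exp\left(r\log2+\frac{rL}\ell+\frac{r(r+1)}{2\kappa\ell}\right)
 \le\exp\left(\Bigl(\frac12+o(1)\Bigr)rL\right).
\end{equation}

\medskip\noindent\textit{Primes with a given pattern.}
We use the large sieve in the following form~\cite{MV}. Suppose that a
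set of integers in $[1,X]$ avoids $\rho(q)<q$ residue classes modulo each
prime $q\le\sqrt X$. Then it has at most $2X/B$ elements, where
\[
 B=\sum_{\substack{d\le\sqrt X\\d\text{ squarefree}}}\
     \prod_{q\mid d}\frac{\rho(q)}{q-\rho(q)}.
\]

Fix a tuple $(h_1,\ldots,h_r)$, and consider the cluster primes
$p\in(\sqrt X,X]$ which give rise to it. Each $p-h_j$ is a prime greater
than $\sqrt X-H>v$. For $H<q\le v$, these $p$ therefore avoid the $r$
distinct classes $h_j\bmod q$. We take $\rho(q)=r$ for such $q$, and
$\rho(q)=0$ for all other primes.

Without the restriction $d\le\sqrt X$, the sum defining $B$ would equal
\[
 B^*=\prod_{H<q\le v}\left(1-\frac rq\right)^{-1}.
\]
After division by $B^*$, its terms form a probability distribution on
$d$, under which each $q\in(H,v]$ divides $d$ with probability $r/q$.
The mean of $\log d$ is
\[
 r\sum_{H<q\le v}\frac{\log q}q\le2r\log v=\frac14\log X.
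\]
Markov's inequality gives $B\ge B^*/2$. Moreover,
\[
 \log B^*\ge r\sum_{H<q\le v}\frac1q
 =r\left(\log\frac{\log X}{16rL}+o(1)\right)=(1+o(1))rL.
\]
So each tuple arises from at most $X\exp(-(1+o(1))rL)$ primes $p$.

\medskip\noindent\textit{Summing over the patterns.}
Multiplying the last bound by \eqref{eq:patterns}, and allowing for the
primes up to $\sqrt X$, we obtain
\[
 \pi_c(X)\le\sqrt X+
   X\exp\left(-\Bigl(\frac\kappa2+o(1)\Bigr)L^2\ell\right).
\]
Since $\kappa/2>c$, this proves \eqref{eq:main}. Finally, $16C_2<11$, so
$c=1/11$ is admissible.
\end{proof}

\section{Gaps between primes}

\begin{proof}[Proof of Corollary~\ref{cor:gaps}]
As $8C_2<6$, we can fix $\kappa$ with $1/6<\kappa<1/(8C_2)$. Put
$H=\exp(6m/\log m)$. For sufficiently large $m$, we have
$H\ge H_0(\kappa)$ and
\[
 \kappa\log H\log_2H=(6\kappa+o(1))m\ge m+1.
\]
By Theorem~\ref{thm:local}, the interval $(p-H,p]$ contains at least $m+1$
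primes whenever $p\ge2H$ is a cluster prime. Writing $p=p_{n+m}$, we get
$p_{n+m}-p_n<H$. If there are infinitely many cluster primes, this holds
for infinitely many $n$.
\end{proof}

\end{document}
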